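\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Log}{Log}

\title{Voros Coefficients of the Generalized Hypergeometric\\
Differential Equation: a Short Proof on a Fixed Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the formulas of Aoki and Uchida for the
Voros coefficients at the origin and at infinity of the equation for ${}_NF_{N-1}$
with a large parameter. The characteristic curve is kept fixed. Each term of a Voros
coefficient is then a polynomial in the subleading parameters, and the formulas
follow from the fact that a periodic polynomial is constant.

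\medskip\noindent
\emph{Key words:} exact WKB analysis; Voros coefficients; Bernoulli polynomials.

\noindent
\emph{2020 Mathematics Subject Classification:} 33C20; 34E20; 34M60.
\end{abstract}

\section{Introduction}

A Voros coefficient is a regularized integral of the logarithmic derivative
$S=\eta S_{-1}+S_0+\eta^{-1}S_1+\cdots$ of a WKB solution. Such integrals go back to
\cite{V}, and they govern the Stokes phenomena with respect to parameters. Yoshitsugu
Takei \cite{T} evaluated the one for the Weber equation by turning a ladder operator
into a difference equation. This method was carried over to the Whittaker equation
\cite{KoT}, the Gauss equation \cite{AT} and equations obtained by middle convolution
\cite{IKo}. Voros coefficients have also been related to the topological recursion
\cite{IKoT,YT} and to BPS structures \cite{IKi}. For the generalized hypergeometric
equation of arbitrary order $N$, Aoki and Uchida \cite[Theorem~3.9]{AU} expressed the
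Voros coefficients at $0$ and $\infty$ by Bernoulli polynomials.

The aim of this article is to give a simpler proof of their theorem. The parameters of
the equation have the form $a=a_0+a_1\eta$, and a ladder operator changes $a$ into
$a+1$. In \cite{AU} this change is read as $a_1\mapsto a_1+\eta^{-1}$. That
substitution moves the characteristic curve, and it does not commute with the
regularization, which discards $\eta S_{-1}+S_0$. The contribution of the discarded
terms must therefore be recovered, by an argument of Iwaki and Koike \cite{IKo}. The
outcome is a system of differential-difference equations. It is solved with
differential operators of infinite order, a homogeneity argument, and a matching of
the constants of integration for the different parameters.

We read the same change as $a_0\mapsto a_0+1$. This fixes the curve and commutes with
the regularization, so the ladder relation can be integrated as it stands. The terms
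of the Voros coefficient are polynomials in the parameters $a_0$, and the difference
equations determine each of them up to a constant. The constants are fixed by a second
observation: replacing $\eta$ by $\eta+s$ has the same effect on the equation as
replacing every $a_0$ by $a_0+sa_1$. It follows that each term is a derivative of the
next one. With these two observations, none of the steps listed above is needed.

We keep from \cite{T,AU} the use of ladder operators and of local expansions at the
singular points. Lemmas~\ref{local} and~\ref{ladder} below correspond to
\cite[Lemmas~2.9 and~3.1--3.3]{AU} and are proved here in full. Lemma~\ref{unique} is
a version in several variables of the classical characterization of the Bernoulli
polynomials by their differences and derivatives. No result of exact WKB analysis is
assumed.

Section~\ref{s2} constructs the WKB solutions and recalls the definition of the Voros
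coefficients. Section~\ref{s3} evaluates the regularized integral between any two
points over $\{0,\infty\}$ (Theorem~\ref{main}) and reads off the formulas of Aoki and
Uchida (Theorem~\ref{AUthm}).

\section{WKB solutions}\label{s2}

\subsection{The equation and its parameters}

Let $N\ge2$ and $\vartheta=x\partial_x$. The equation studied in \cite{AU} is
\begin{equation}\label{eq}
\Bigg(\prod_{j=1}^{N-1}(\vartheta+b_j)\,\partial_x
-\prod_{i=1}^N(\vartheta+a_i)\Bigg)\psi=0,\qquad
a_i=a_{i,0}+a_{i,1}\eta,\quad b_j=b_{j,0}+b_{j,1}\eta,
\end{equation}
where $\eta$ is the large parameter. To treat $0$ and $\infty$ together, put
\[
(c_1,\dots,c_{2N})=(1-b_1,\dots,1-b_{N-1},\,0,\,-a_1,\dots,-a_N),\qquad
\epsilon_m=\begin{cases}1,&m\le N,\\-1,&m>N.\end{cases}
\]
Since $\vartheta x=x(\vartheta+1)$, multiplication by $x$ turns \eqref{eq} into
$L\psi=0$, where
\[
L=L_+-xL_-,\qquad L_\pm=\prod_{\epsilon_m=\pm1}(\vartheta-c_m).
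\]
Write $c_m=z_m\eta+\nu_m$. \emph{The numbers $z_m$ are fixed throughout.} We regard
$\nu=(\nu_1,\dots,\nu_{2N})$ as independent variables, and restore the value $\nu_N=0$
at the end. We set
\[
\delta=\sum_{m=1}^{2N}z_m\frac{\partial}{\partial\nu_m}.
\]

\subsection{Characteristic roots and WKB solutions}

A WKB solution is a formal solution of the form
\[
\psi=\exp\int u\,\frac{dx}{x},\qquad
u=xS=\eta z(x)+\sum_{n=0}^\infty u_n(x)\eta^{-n}.
\]
Here $\vartheta$ acts by $\vartheta(f\psi)=\big((\vartheta+u)f\big)\psi$, so $L\psi=0$
means
\begin{equation}\label{ric}
\prod_{m\le N}(\vartheta+u-c_m)\,1=x\prod_{m>N}(\vartheta+u-c_m)\,1 .
\end{equation}
The coefficient of $\eta^N$ says that $z(x)$ is a root of
\[
F(x,z)=\prod_{m\le N}(z-z_m)-x\prod_{m>N}(z-z_m).
\]
The characteristic roots of \cite{AU} are the functions $z(x)/x$. Note that $F$ does
not contain $\nu$.

\begin{Lemma}\label{wkb}
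Let $z(x)$ be a holomorphic root of $F$ on a disc, with $\partial_zF(x,z(x))\ne0$
there. Then \eqref{ric} has a unique solution $u$ with leading term $\eta z$. Each
$u_n$ is a polynomial in $\nu$ whose coefficients are holomorphic on the disc, and
\begin{equation}\label{appell}
\delta u_{n+1}=-n\,u_n,\qquad n\ge1 .
\end{equation}
\end{Lemma}

\begin{proof}
For $n\ge0$, the coefficient of $\eta^{N-1-n}$ in \eqref{ric} expresses
$\partial_zF(x,z)\,u_n$ as a polynomial in $x$, $\nu$, the functions
$z,u_0,\dots,u_{n-1}$ and their $\vartheta$-derivatives. By induction, this gives all
the assertions except \eqref{appell}.

Equation \eqref{ric} contains $\eta$ and $\nu$ only through the $c_m$. For
$s\in\mathbb C$, the substitution $\eta\mapsto\eta+s$ (followed by expansion in
$\eta^{-1}$) and the substitution $(\nu_m)\mapsto(\nu_m+sz_m)$ both replace every
$c_m$ by $c_m+sz_m$. Both preserve the leading term $\eta z$. By uniqueness they have
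the same effect on $u$. Differentiation at $s=0$ gives $\partial_\eta u=\delta u$, and
the coefficient of $\eta^{-n-1}$ in this identity is \eqref{appell}.
\end{proof}

We call an index $p\in\{1,\dots,2N\}$ \emph{nondegenerate} if $z_p\ne z_m$ for all
$m\ne p$. For such $p$, put
\begin{equation}\label{K}
K_p=\prod_{\epsilon_m\ne\epsilon_p}(c_p-c_m)\Bigg/
\prod_{\epsilon_m=\epsilon_p,\ m\ne p}(c_p-c_m+\epsilon_p).
\end{equation}
The expansion of $K_p$ in $\eta^{-1}$ begins with a nonzero constant times $\eta$.

\begin{Lemma}\label{local}
Let $p$ be nondegenerate and let $t=x^{\epsilon_p}$. There is a unique root $z$ of $F$
that is holomorphic at $t=0$ with value $z_p$. For this root, the coefficients of the
polynomials $u_n$ are holomorphic at $t=0$, and termwise in $\eta$ we have
\[
u=c_p+K_p\,t+O(t^2).
\]
\end{Lemma}

\begin{proof}
We have $\vartheta=\epsilon_p t\partial_t$, and \eqref{ric} can be written as
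\[
\prod_{\epsilon_m=\epsilon_p}(\vartheta+u-c_m)\,1
=t\prod_{\epsilon_m\ne\epsilon_p}(\vartheta+u-c_m)\,1 .
\]
At $t=0$, the leading part of this equation has the simple root $z_p$. Hence the
implicit function theorem and the recursion of Lemma~\ref{wkb} apply on a disc around
$t=0$. Setting $t=0$ gives $\prod_{\epsilon_m=\epsilon_p}(u|_{t=0}-c_m)=0$. The factors
with $m\ne p$ have nonzero leading terms, so $u=c_p+Kt+O(t^2)$ for some series $K$.

The operators on the left commute, so we may apply the one with $m=p$ first. This
gives $Kt+O(t^2)$, and each remaining operator multiplies the coefficient of $t$ by
$c_p-c_m+\epsilon_p$. On the right, the coefficient of $t$ is
$\prod_{\epsilon_m\ne\epsilon_p}(c_p-c_m)$. Thus $K=K_p$.
\end{proof}

We call this root the \emph{$p$-th root}. In the numbering of
\cite[Definition~2.7]{AU}, the $j$-th sheet at $0$ is $p=j$, and the $j$-th sheet at
$\infty$ is $p=N+j$.

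\subsection{Definition of Voros coefficients}

Let $p$ and $q$ be nondegenerate. By a \emph{path from $p$ to $q$} we mean a path
$\gamma$ in the $x$-sphere, with its ends in $\{0,\infty\}$ and its interior in
$\mathbb C\setminus\{0\}$, along which the $p$-th root continues holomorphically, as a
simple root, to the $q$-th root. By Lemma~\ref{wkb}, $u$ continues with it. We set
\[
I_\gamma=\int_\gamma(S-\eta S_{-1}-S_0)\,dx
=\sum_{n=1}^\infty\eta^{-n}\int_\gamma u_n\,\frac{dx}{x}.
\]
The integrals converge, because for $n\ge1$ Lemma~\ref{local} shows that $u_n$ is
holomorphic and vanishes at both ends. Since $\gamma$ does not depend on $\nu$,
Lemma~\ref{wkb} shows that $I_\gamma$ belongs to the vector space
\begin{equation}\label{A}
\mathcal A=\Bigg\{\sum_{n=1}^\infty w_n\eta^{-n}\ \Bigg|\
w_n\in\mathbb C[\nu],\ \ \delta w_{n+1}=-n\,w_n\ \text{ for all } n\ge1\Bigg\}.
\end{equation}

Let $\varrho$ be $0$ or $\infty$, and let $\tau$ be a simple turning point of type
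$(j,k)$. This means that the $j$-th and $k$-th sheets at $\varrho$, continued along an
arc that avoids the other turning points and singular points, meet over $\tau$ in a
square-root branch point. Let $\gamma_{j,k}$ start at $\varrho$ on the $j$-th sheet,
follow the arc, go once around $\tau$ and return along the arc to $\varrho$ on the
$k$-th sheet. It is a path from $p$ to $q$, where
\begin{equation}\label{pq}
(p,q)=(j,k)\quad\text{if }\varrho=0,\qquad
(p,q)=(N+j,N+k)\quad\text{if }\varrho=\infty .
\end{equation}

\begin{Definition}[{\cite[Section~2.4]{AU}}]\label{def}
The Voros coefficient of type $(j,k)$ at $\varrho$ is
$V^{(j,k)}_\varrho=\frac12I_{\gamma_{j,k}}$.
\end{Definition}

\section{Explicit forms of the Voros coefficients}\label{s3}

\subsection{Ladder operators}

Let $T_m$ denote the substitution $\nu_m\mapsto\nu_m+\epsilon_m$. It acts on a series
in $\eta^{-1}$ term by term.

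\begin{Lemma}\label{ladder}
For $u$ as in Lemma~\ref{wkb}, wherever $z\ne z_m$ we have
\begin{equation}\label{shift}
T_mu-u=\frac{\vartheta(u-c_m)}{u-c_m}.
\end{equation}
\end{Lemma}

\begin{proof}
For $\epsilon_m=\pm1$ we have $(T_mL_\pm)(\vartheta-c_m)=(\vartheta-c_m\mp1)L_\pm$ and
$T_mL_\mp=L_\mp$. Together with $\vartheta x=x(\vartheta+1)$, this gives
\[
(T_mL)(\vartheta-c_m)=
\begin{cases}(\vartheta-c_m-1)L,&m\le N,\\ (\vartheta-c_m)L,&m>N.\end{cases}
\]
Hence $T_mL$ annihilates $(\vartheta-c_m)\psi=(u-c_m)\psi$. The logarithmic
$\vartheta$-derivative of this solution is $u+\vartheta(u-c_m)/(u-c_m)$. Its leading
term is $\eta z$, so it equals $T_mu$ by the uniqueness in Lemma~\ref{wkb}.
\end{proof}

For a series $f=\eta^d(f_0+f_1\eta^{-1}+\cdots)$ with $f_0\ne0$, put
\[
\Log f=\log\frac{f}{\eta^df_0}=\frac{f_1}{f_0}\,\eta^{-1}+\cdots .
\]
This operation turns products into sums and ignores factors independent of $\eta$,
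such as signs. The part of $\vartheta f/f$ with negative powers of $\eta$ is
$\vartheta\Log f$.

\begin{Lemma}\label{diff}
Let $\gamma$ be a path from $p$ to $q$. Then, for $1\le m\le 2N$,
\[
(T_m-1)I_\gamma=R_{m,q}-R_{m,p},\qquad\text{where}\quad
R_{m,p}=\begin{cases}\Log(c_p-c_m),&m\ne p,\\ \Log K_p,&m=p.\end{cases}
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{local}, $z-z_p$ has a simple zero at the initial point $t=0$. In
particular $z$ is not constant, and after a small deformation of $\gamma$ we may assume
that $z\ne z_m$ on its interior. Take the negative powers of $\eta$ in \eqref{shift}
and integrate against $dx/x$. We find that $(T_m-1)I_\gamma$ is the increment of
$\Log(u-c_m)$ along $\gamma$.

If $m\ne p$, the value of this series at the initial point is $\Log(c_p-c_m)$, by
Lemma~\ref{local}. If $m=p$, we write $\Log(u-c_p)=\Log\big((u-c_p)/t\big)$, and the
same lemma gives the value $\Log K_p$. The same computation with $q$ in place of $p$
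gives the value at the terminal point.
\end{proof}

These difference equations determine $I_\gamma$ within $\mathcal A$:

\begin{Lemma}\label{unique}
If $W\in\mathcal A$ and $T_mW=W$ for all $m$, then $W=0$.
\end{Lemma}

\begin{proof}
Each coefficient $w_n$ of $W$ is a polynomial of period $1$ in every variable, so it is
constant. Then $n\,w_n=-\delta w_{n+1}=0$ for all $n\ge1$.
\end{proof}

\subsection{Voros coefficients}

The Bernoulli polynomials are defined by
$se^{ys}/(e^s-1)=\sum_{\ell\ge0}B_\ell(y)s^\ell/\ell!$. The definition gives at once
\begin{equation}\label{bern}
B_\ell(y+1)-B_\ell(y)=\ell y^{\ell-1},\qquad B_\ell'(y)=\ell B_{\ell-1}(y),\qquad
B_\ell(1-y)=(-1)^\ell B_\ell(y).
\end{equation}
For $\kappa=\kappa_0+\kappa_1\eta$ with $\kappa_1\ne0$, let
\[
\Lambda(\kappa)=\sum_{n=1}^\infty\frac{(-1)^{n+1}}{n(n+1)}\,
\frac{B_{n+1}(\kappa_0)}{\kappa_1^{\,n}}\,\eta^{-n},
\]
which is the tail of Stirling's series for $\log\Gamma(\kappa)$. By the first identity
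in \eqref{bern},
\begin{equation}\label{step}
\Lambda(\kappa+1)-\Lambda(\kappa)
=\sum_{n=1}^\infty\frac{(-1)^{n+1}}{n}\Big(\frac{\kappa_0}{\kappa_1\eta}\Big)^n
=\Log\kappa .
\end{equation}

\begin{Theorem}\label{main}
Let $p$ and $q$ be nondegenerate. For every path $\gamma$ from $p$ to $q$,
\[
I_\gamma=G_q-G_p,\qquad\text{where}\quad
G_p=\sum_{m\ne p}\Lambda\big(\epsilon_m(c_m-c_p)\big).
\]
\end{Theorem}

\begin{proof}
Consider one argument $\kappa=\epsilon_m(c_m-c_p)$, $m\ne p$. It satisfies
$\delta\kappa_0=\kappa_1$, so the second identity in \eqref{bern} gives
\[
\delta\left(\frac{(-1)^{n+2}B_{n+2}(\kappa_0)}{(n+1)(n+2)\,\kappa_1^{\,n+1}}\right)
=-n\cdot\frac{(-1)^{n+1}B_{n+1}(\kappa_0)}{n(n+1)\,\kappa_1^{\,n}} .
\]
Thus $\Lambda(\kappa)\in\mathcal A$, and hence $G_p\in\mathcal A$.

For $m\ne p$, the shift $T_m$ raises the $m$-th argument in $G_p$ by $1$ and fixes the
others. By \eqref{step},
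\[
(T_m-1)G_p=\Log(c_p-c_m)=R_{m,p}.
\]
The shift $T_p$ raises the $m$-th argument by $1$ if $\epsilon_m\ne\epsilon_p$. If
$\epsilon_m=\epsilon_p$, it lowers that argument by $1$, to
$-\epsilon_p(c_p-c_m+\epsilon_p)$. By \eqref{step} and \eqref{K},
\[
(T_p-1)G_p=\sum_{\epsilon_m\ne\epsilon_p}\Log(c_p-c_m)
-\sum_{\epsilon_m=\epsilon_p,\ m\ne p}\Log(c_p-c_m+\epsilon_p)=R_{p,p}.
\]
The same statements hold for $q$. So $I_\gamma-G_q+G_p$ lies in $\mathcal A$, and by
Lemma~\ref{diff} it is fixed by every $T_m$. It vanishes by Lemma~\ref{unique}.
\end{proof}

It remains to return to the parameters $a_i$ and $b_j$. We abbreviate
\[
\beta_\ell(\kappa_0+\kappa_1\eta)=\frac{B_\ell(\kappa_0)}{\kappa_1^{\,\ell-1}},
\qquad\text{so that, for example,}\quad
\beta_\ell(b_j-a_i)=\frac{B_\ell(b_{j,0}-a_{i,0})}{(b_{j,1}-a_{i,1})^{\ell-1}} .
\]

\begin{Theorem}[{Aoki--Uchida \cite[Theorem~3.9]{AU}}]\label{AUthm}
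Let $\varrho\in\{0,\infty\}$ and $1\le j<k\le N$. Suppose that \eqref{eq} has a simple
turning point of type $(j,k)$. Then, whenever the denominators in
$v^{(j)}_{\varrho,\ell}$ and $v^{(k)}_{\varrho,\ell}$ are nonzero,
\[
V^{(j,k)}_\varrho=\frac12\sum_{\ell=2}^\infty
\frac{(-1)^{\ell+1}\eta^{1-\ell}}{\ell(\ell-1)}
\Big(v^{(j)}_{\varrho,\ell}-v^{(k)}_{\varrho,\ell}\Big),
\]
where
\begin{align*}
v^{(j)}_{0,\ell}&=\beta_\ell(b_j-1)
+\sum_{\substack{m=1\\m\ne j}}^{N-1}\beta_\ell(b_j-b_m)
-\sum_{i=1}^N\beta_\ell(b_j-a_i),\qquad 1\le j<N,\\
v^{(N)}_{0,\ell}&=\sum_{i=1}^N\beta_\ell(a_i)-\sum_{m=1}^{N-1}\beta_\ell(b_m),\\
v^{(j)}_{\infty,\ell}&=\beta_\ell(a_j)
+\sum_{\substack{i=1\\i\ne j}}^{N}\beta_\ell(a_i-a_j)
-\sum_{m=1}^{N-1}\beta_\ell(b_m-a_j),\qquad 1\le j\le N.
\end{align*}
\end{Theorem}

\begin{proof}
With $1\le i\le N$ and $1\le m\le N-1$, the $2N-1$ arguments of $\Lambda$ in $G_p$ are
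\[
\begin{array}{ll}
b_j-1,\quad b_j-b_m\ (m\ne j),\quad 1-(b_j-a_i)&\qquad\text{if } p=j<N,\\[2pt]
a_i,\quad 1-b_m&\qquad\text{if } p=N,\\[2pt]
a_j,\quad a_i-a_j\ (i\ne j),\quad 1-(b_m-a_j)&\qquad\text{if } p=N+j.
\end{array}
\]
So the denominators are nonzero exactly when the indices $p,q$ in \eqref{pq} are
nondegenerate, and Theorem~\ref{main} gives $V_\varrho^{(j,k)}=\frac12(G_q-G_p)$. This
is the stated formula, because
\[
-\Lambda(\kappa)=\sum_{\ell=2}^\infty
\frac{(-1)^{\ell+1}\eta^{1-\ell}}{\ell(\ell-1)}\,\beta_\ell(\kappa)
\]
and $\beta_\ell(1-\kappa)=-\beta_\ell(\kappa)$ by the third identity in \eqref{bern}.
\end{proof}

\begin{Remark}
The difference $v^{(j)}_{\varrho,\ell}-v^{(k)}_{\varrho,\ell}$ is denoted by
$V^{(j,k)}_{\varrho,\ell}$ in \cite{AU}. In the statement given there for
$\varrho=\infty$, the sums containing $a_i-a_j$ and $a_i-a_k$ are printed with the range
$1\le m\le N-1$. The intended range is $1\le i\le N$, as in Remark~3.10 and
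Corollary~3.11 of that paper.
\end{Remark}

\begin{Remark}
In \cite{AU} the Voros coefficient is first introduced through
$S_{\rm odd}=\frac12(S^{(j)}-S^{(k)})$, where $S^{(j)}$ denotes $S$ on the $j$-th sheet,
and is then rewritten as in Definition~\ref{def}. The first form is the regularized
integral of $S_{\rm odd}$ from $\varrho$ to $\tau$, understood as half of a loop
integral. It equals $\frac14(I_{\gamma_{j,k}}-I_{\gamma_{k,j}})$, and Theorem~\ref{main}
gives the value $\frac12(G_q-G_p)$ for it as well.
\end{Remark}

\section{Concluding remarks and future problems}

The only condition on the parameters used above is that the denominators in the final
formula do not vanish. The genericity conditions of \cite[Assumption~2.4]{AU} are not
needed. Theorem~\ref{main} also covers paths from $0$ to $\infty$, and it shows that
$I_\gamma$ depends only on the ends of $\gamma$. In particular, the relation
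$V^{(j,k)}_\varrho+V^{(k,l)}_\varrho=V^{(j,l)}_\varrho$ follows without counting the
turning points or computing the genus of the curve. The Borel summability statement
\cite[Corollary~3.11]{AU} follows from Theorem~\ref{AUthm} and the known summability of
$\Lambda(\kappa)$, exactly as in that paper.

The problem of the Voros coefficients at $x=1$, raised in \cite{AU}, is not treated
here. To apply the present argument to it, one would need a counterpart of
Lemma~\ref{local} at the points over $x=1$.

\end{document}
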